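\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\Price}{\mathrm{Price}}
\newcommand{\UV}{\overline{\mathrm{Val}}}
\newcommand{\LV}{\underline{\mathrm{Val}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_{\ge 0}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Expected Reachability-Time Games are EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

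\begin{abstract}
In an expected reachability-time game, two players propose timed moves of a probabilistic timed automaton, one to minimise and the other to maximise the expected time until a target is reached. Forejt, Kwiatkowska, Norman and Trivedi placed the threshold problems for the upper and lower values in NEXPTIME $\cap$ co-NEXPTIME, for structurally non-Zeno automata with bounded clocks. We show that both values can be computed exactly in exponential time, with neither assumption. The problems are EXPTIME-complete for two or more clocks, and equivalent to simple stochastic games for one clock. The upper bound extends to expected price when price rates never increase along a play. This condition is sharp: with two clocks, a single increase between any two fixed rates makes the problem undecidable. The upper bounds combine a new reduction with the recent quasi-polynomial algorithms for simple stochastic games.
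\end{abstract}
\end{frontmatter}

\section{Introduction}

Games on timed automata~\cite{AD94} model the control of a real-time system in a hostile environment. If some components fail at random, the arena becomes a probabilistic timed automaton, and a natural measure of a controller is the expected time it needs to finish its task.

Forejt, Kwiatkowska, Norman and Trivedi~\cite{FKNT16} studied this objective on \emph{probabilistic timed game arenas} (PTGAs). In each round the controller $\Min$ and the environment $\Max$ both propose a delay and an action, and the earlier proposal takes effect. Such a game need not be determined, so it has an upper and a lower value. Their main theorem is that comparing either value with a rational bound is in NEXPTIME $\cap$ co-NEXPTIME.

The theorem leaves three questions. First, the known lower bound is only EXPTIME-hardness~\cite{JT07,KNT10}. Second, the clocks are assumed to be bounded and the arena to be structurally non-Zeno, so that time diverges whatever the players do. Third, as asked in the conclusions of~\cite{FKNT16}, it is not known to which price objectives the result extends.

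\subsection{Contribution}

We answer these questions as follows.
\begin{enumerate}
\item The upper and lower values of every PTGA can be computed exactly in exponential time. Clocks may be unbounded and Zeno plays may exist. The threshold problems are EXPTIME-complete for two or more clocks. For one clock, computing the values is polynomial-time equivalent to solving simple stochastic games (Theorem~\ref{thm:main}).
\item The same bounds hold for expected price, with arbitrary non-negative prices on actions and a parity condition, provided that the price rates of locations never increase along a play.
\item The exponential-time bound also holds if, instead of restricting the arena, one forbids the players to block time (Theorem~\ref{thm:rec}).
\item The condition on rates cannot be relaxed. For \emph{every} pair of rates $0\le r<r'$, the problem is undecidable for two-clock arenas in which the rate changes at most once, from $r$ to $r'$ (Theorem~\ref{thm:undec}).
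\end{enumerate}

The last step of our upper bounds is a result of others: simple stochastic games can be solved in quasi-polynomial time. This was shown independently in two 2026 preprints, by OpenAI~\cite{OAI26} and by Soleymani and Farina~\cite{SF26}. For the restricted arenas of~\cite{FKNT16}, one can already reach EXPTIME by applying those algorithms to the abstraction of~\cite{FKNT16}, although we have not seen this recorded. The general statements need a different reduction. Neither that reduction nor the undecidability theorem depends on~\cite{OAI26,SF26}.

The proof in~\cite{FKNT16} analyses step-bounded value functions and passes to a limit. We compare individual plays instead. We show that $\Min$ can follow a strategy of a finite game so that every event happens at most $\eps$ later than in that game, and that $\Max$ can do so with every event at most $\eps$ earlier. The error does not grow with the length of the play. Summation by parts shows that the price of a play is monotone in the times of its events when the rates do not increase, and the values then coincide.

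\subsection{Related Work}

Reachability-time games without probabilities were introduced by Asarin and Maler~\cite{AM99}, and are EXPTIME-complete~\cite{BHPR07,JT07}. Our finite game is a variant of the corner-point abstraction~\cite{BBL04} and of the boundary region abstraction~\cite{JT07,FKNT16}. Reasoning about the absolute times of events goes back to digitisation~\cite{HMP92}, and strategies that stay close to region boundaries were used for average-time games in~\cite{JT08}. Our treatment of time divergence follows the idea of blaming the player whose moves are performed~\cite{dA03}, applied to minimum-time reachability in~\cite{BHPR07}. Trading prices for small stopping probabilities, as we do in Section~\ref{sec:finite}, is in the spirit of~\cite{ZP96,AM09}.

Priced timed games with unrestricted rates are undecidable~\cite{BBR05,BBM06}, even with two clocks~\cite{GOVW25}. From this line of work we take the scheme in which $\Min$ guesses a delay and $\Max$ checks it by a linear price. What is new in Theorem~\ref{thm:undec} is that, with probabilistic branching, one increase of the rate suffices, however small.

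Kwiatkowska, Norman and Parker~\cite{KNP19} state that integer delays suffice for expected price in turn-based arenas with closed, diagonal-free constraints. They impose no condition on rates. Example~\ref{ex:half} and Theorem~\ref{thm:undec} show that such a condition is needed.

\subsection{Outline}

Section~\ref{sec:finite} solves the finite games to which we reduce. Section~\ref{sec:ptga} defines PTGAs, and Section~\ref{sec:abs} their abstraction. Section~\ref{sec:main} proves the complexity bounds, and Section~\ref{sec:undec} the undecidability result.

\section{Finite Stochastic Game Arenas}\label{sec:finite}

\subsection{Syntax and Objective}

All numbers in inputs are written in binary. A \emph{finite arena} $G$ has a finite set $Q$ of vertices. Each vertex is owned by $\Min$ or $\Max$ and has a finite non-empty set of moves. A move $m$ has a rational probability distribution on $Q$, a \emph{price} $c(m)\in\Qp\cup\{\infty\}$, and a \emph{priority} in $\N$.

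A strategy chooses a move as a function of the history. It is \emph{positional} if it depends only on the current vertex. A play $m_0m_1\cdots$ is \emph{good} if the largest priority occurring infinitely often is even. We set $\Cost=\sum_i c(m_i)$ for good plays and $\Cost=\infty$ for all others. Player $\Min$ minimises the expectation of $\Cost$, and $\Max$ maximises it.

In a \emph{stochastic parity game} there are no prices, and the payoff to $\Max$ is the probability that the play is not good. In a \emph{simple stochastic game} (SSG)~\cite{Con92} all random choices are fair coin flips, and the payoff is the probability of reaching a designated sink. To \emph{solve} a game is to compute its values exactly.

\subsection{Solving Finite Arenas}

We use the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] In a stochastic parity game, both players have positional strategies that are optimal from every vertex~\cite{CJH04,Zie04}.
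\item[(b)] Solving stochastic parity games is polynomial-time Turing reducible to solving SSGs~\cite{AM09}.
\item[(c)] An SSG of size $n$ can be solved deterministically in time $2^{(\log n)^{O(1)}}$ \cite{OAI26,SF26}.
\end{enumerate}
\end{theorem}

Part (c) is stated in this form in~\cite{SF26}. The main theorem of~\cite{OAI26} finds the vertices of non-negative value in a turn-based stochastic mean-payoff game in time $2^{O(\log^2 n)}$, which gives (c) by binary search.

\begin{proposition}\label{prop:finite}
In a finite arena with payoff $\Cost$, both players have positional strategies that are optimal from every vertex. The values lie in $\Qp\cup\{\infty\}$, and computing them is polynomial-time Turing reducible to solving SSGs.
\end{proposition}

\begin{proof}
After scaling, all finite prices are integers bounded by some $c_*\ge1$. For rational $0<\eps\le1/c_*$, let $G_\eps$ be the stochastic parity game in which each move $m$ is first diverted, with probability $k(m)=\min\{1,\eps c(m)\}$, to a sink of odd priority. Define a function on the plays of $G$ by
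\[
\Cost_\eps=\frac1\eps\Big(1-\prod_i\big(1-k(m_i)\big)\Big)
\]
for good plays, and $\Cost_\eps=1/\eps$ for the others. Under any pair of strategies the payoff of $G_\eps$ is $\eps\,\E[\Cost_\eps]$. Moreover,
\begin{equation}\label{eq:eps}
\begin{aligned}
&\Cost_\eps=1/\eps &&\text{if }\Cost=\infty,\\
&\Cost-\tfrac{\eps}{2}\Cost^2\le\Cost_\eps\le\Cost &&\text{if }\Cost<\infty .
\end{aligned}
\end{equation}
So $\Cost_\eps\le\Cost$, and $\Cost_\eps\to\Cost$ pointwise as $\eps\to0$.

Let $v_\eps$ be the vector of values for $\Cost_\eps$. By Theorem~\ref{thm:known}(a), there is a sequence $\eps_j\to0$ along which a single positional pair $(\sigma^*,\tau^*)$ is optimal and $v_{\eps_j}$ converges to some $v\in[0,\infty]^Q$. For arbitrary strategies $\sigma$ of $\Min$ and $\tau$ of $\Max$, Fatou's lemma and~\eqref{eq:eps} give
\[
\E^{\sigma^*,\tau}[\Cost]\le\liminf_j\E^{\sigma^*,\tau}[\Cost_{\eps_j}]\le v,
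\qquad
\E^{\sigma,\tau^*}[\Cost]\ge\lim_j v_{\eps_j}=v .
\]
Thus $v$ is the value, $\sigma^*$ and $\tau^*$ are optimal, and $v_\eps\le v$ for every $\eps$.

To compute $v$, fix an initial vertex. Let $n=|Q|$, let $D$ be a common denominator of all probabilities, and put $H=c_*nD^n$ and $\Delta=n!\,D^n$. The Markov chain of any positional pair is of one of two kinds.
\begin{enumerate}
\item[(i)] It can reach a move of infinite price, or a bottom strongly connected component that has a positive price or whose largest priority is odd. Then $\Cost=\infty$ with probability at least $D^{-n}$.
\item[(ii)] Otherwise, $\Cost$ is almost surely at most $c_*$ times the number of steps before a bottom component is entered. That number is dominated by $n$ times a geometric variable of parameter $D^{-n}$. Hence $\E[\Cost]\le H$ and $\E[\Cost^2]\le2H^2$. By Cramer's rule, $\E[\Cost]$ is rational with denominator at most $\Delta$.
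\end{enumerate}
In particular, either $v=\infty$, or $v\le H$ and $v$ has denominator at most $\Delta$.

Take $\eps=1/(4H^2\Delta^2)$, which has polynomially many bits. Let $\sigma_\eps$ be positional and optimal in $G_\eps$, so that $v_\eps\ge\E^{\sigma_\eps,\tau^*}[\Cost_\eps]$. If the pair $(\sigma_\eps,\tau^*)$ is of kind (i), then $v\ge v_\eps\ge D^{-n}/\eps>H$, so $v=\infty$. If it is of kind (ii), then $v\le\E^{\sigma_\eps,\tau^*}[\Cost]\le H$, and~\eqref{eq:eps} gives
\[
v-\frac1{4\Delta^2}=v-\eps H^2\le v_\eps\le v .
\]
So $v=\infty$ exactly when $v_\eps>H$. Otherwise $v$ is the unique rational with denominator at most $\Delta$ within $1/(4\Delta^2)$ of $v_\eps$, and continued fractions recover it. Theorem~\ref{thm:known}(b) computes $v_\eps$.
\end{proof}

\section{Probabilistic Timed Game Arenas}\label{sec:ptga}

\subsection{Syntax and Semantics}

Let $X$ be a finite set of clocks. A \emph{valuation} is a map $\nu:X\to\mathbb{R}_{\ge0}$; we assume no upper bound. The valuation $\nu+t$ adds $t$ to every clock, and $\nu_C$ sets the clocks in $C\subseteq X$ to zero. A \emph{constraint} is a conjunction of conditions $x\bowtie i$ and $x-y\bowtie i$, where $i\in\N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

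\begin{definition}[PTGA~\cite{FKNT16}]
A PTGA $\T$ consists of a finite set $L$ of locations, a set $X$ of clocks, and disjoint finite sets of actions for $\Min$ and $\Max$. Each location $\ell$ has a constraint, its \emph{invariant}. Each pair $(\ell,a)$ of a location and an action has a constraint, its \emph{guard}, and a rational distribution $\delta(\ell,a)$ on $2^X\times L$.
\end{definition}

A \emph{state} is a pair $(\ell,\nu)$. A timed action $(t,a)$ is \emph{available} there if $\nu+t'$ satisfies the invariant for all $0\le t'\le t$ and $\nu+t$ satisfies the guard of $(\ell,a)$. In each round, each player proposes an available timed action of its own, or $\bot$ if it has none. The proposal with the smaller delay is \emph{performed}. Ties go to $\Max$, and $\bot$ is never performed. If $(t,a)$ is performed, the next state is $(\ell',(\nu+t)_C)$ with probability $\delta(\ell,a)(C,\ell')$.

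We fix an initial state $s_0=(\ell_0,\nu_0)$ with $\nu_0$ rational. For plays to be defined, every reachable state must satisfy its invariant and have an available timed action. A history records the states and both proposals, and a strategy maps histories to proposals. A pair $(\mu,\chi)$ of strategies of $\Min$ and $\Max$ yields a finitely branching tree of histories, and hence an expectation $\E^{\mu,\chi}$.

\subsection{Reachability-Time and Price Objectives}

An objective is given by a set $L_F$ of target locations, \emph{rates} $\rho(\ell)\in\Qp$, \emph{action prices} $\kappa(\ell,a)\in\Qp$, and \emph{priorities} $\Omega(\ell,a)\in\N$. Consider a play in which $(t_i,a_i)$ is performed in location $\ell_i$. Let $N\le\infty$ be the first index with $\ell_N\in L_F$, and put
\[
\Price=\sum_{i<N}\big(\rho(\ell_i)\,t_i+\kappa(\ell_i,a_i)\big).
\]
We set $\Cost=\Price$ if $N<\infty$ or $\limsup_i\Omega(\ell_i,a_i)$ is even, and $\Cost=\infty$ otherwise. The upper and lower values are
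\[
\UV=\inf_\mu\sup_\chi\E^{\mu,\chi}[\Cost],\qquad
\LV=\sup_\chi\inf_\mu\E^{\mu,\chi}[\Cost].
\]
The \emph{threshold problems} ask whether $\UV\le B$, or $\LV\le B$, for a given rational $B$.

The \emph{reachability-time} objective of~\cite{FKNT16} is the case $\rho\equiv1$, $\kappa\equiv0$, $\Omega\equiv0$. Taking $\Omega\equiv1$ instead gives the other common convention, under which missing the target always costs $\infty$.

The rates are \emph{non-increasing} if $\rho(\ell')\le\rho(\ell)$ whenever $\ell,\ell'\notin L_F$ and $\delta(\ell,a)(C,\ell')>0$ for some $a$ and $C$. The next example, similar to one in~\cite{BCFL04}, shows what changes when they may increase.

\begin{example}\label{ex:half}
Starting from $x=y=0$, $\Min$ waits for a time $t\in[0,1]$ at rate $0$ and resets $y$. Then $\Max$ chooses at once between two branches. In the first, rate $1$ applies until $x=1$. In the second, rate $0$ applies until $x=1$, and then rate $1$ until $y=1$. The value is $\min_t\max\{1-t,t\}=1/2$, whereas integer delays give $1$.
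\end{example}

\subsection{Time Divergence}

A strategy is \emph{receptive} if, against every opposing strategy, almost surely either $\sum_it_i=\infty$ or the actions of its player are performed only finitely often. If both strategies are receptive, then time diverges almost surely. The arena is \emph{well-formed} if each player has a receptive strategy from every reachable state. In that case the \emph{receptive values} $\UV_{\rm rec}$ and $\LV_{\rm rec}$ are defined like $\UV$ and $\LV$, with payoff $\Price$ and with both players restricted to receptive strategies. In a structurally non-Zeno arena every strategy is receptive.

\section{Corner Abstraction}\label{sec:abs}

\subsection{Regions, Slots and Corners}

Multiply all constants and $\nu_0$ by a common denominator of $\nu_0$, and divide the rates by it. This preserves the values, so we may assume that $\nu_0$ is integral. Let $K$ be the largest among $0$, the constants and the entries of $\nu_0$. With two or more clocks, put $\K=\{0,\dots,K\}$. With one clock, let $\K$ consist only of $0$, the constants and the initial clock value.

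Two valuations lie in the same \emph{region} if they satisfy the same conditions $x\bowtie i$ and $x-y\bowtie i$ with $i\in\K$. If $\nu$ lies in the region $\zeta$, the region of $\nu_C$ depends only on $\zeta$ and $C$, and we denote it by $\zeta_C$. A clock is \emph{live} in $\zeta$ if it is at most $K$ there.

The \emph{breakpoints} $0=b_0(\nu)<\dots<b_m(\nu)$ of $\nu$ are $0$ and the non-negative numbers $i-\nu(x)$ with $i\in\K$ and $x\in X$. Put $b_{m+1}(\nu)=\infty$. The \emph{slots} of $\nu$ are the points $\{b_j(\nu)\}$ and the open intervals $(b_j(\nu),b_{j+1}(\nu))$ for $0\le j\le m$. They partition the possible delays. We identify a slot $J$ with its position in this sequence, and write $\lo_J(\nu)$ and $\hi_J(\nu)$ for its endpoints.

\begin{lemma}\label{lem:slots}
All valuations $\nu$ in a region $\zeta$ have the same number of slots. As a function of $\nu\in\zeta$, each endpoint of a slot $J$ is the constant $0$, the constant $\infty$, or $i-\nu(x)$ for a fixed $i\in\K$ and a fixed live clock $x$. For $t$ in slot $J$, the region of $\nu+t$ depends only on $\zeta$ and $J$.
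\end{lemma}

\begin{proof}
The region determines the sign of each $i-\nu(x)$. It also determines the sign of $(i-\nu(x))-(i'-\nu(y))$, because either $x=y$ or $|i-i'|\in\K$. This gives the first two claims. A delay leaves differences of clocks unchanged, and the slot of $t$ determines how $t$ compares with each $i-\nu(x)$. This gives the third.
\end{proof}

We write $\zeta^J$ for the region reached by a delay in $J$. By Lemma~\ref{lem:slots}, whether $(t,a)$ is available depends only on $\ell$, $\zeta$, $a$ and the slot $J$ of $t$. If it is, we call the pair $(J,a)$ available.

A \emph{corner} of $\zeta$ is a map $w$ from the live clocks to $\K$ that is a limit of restrictions of valuations in $\zeta$. The formulae of Lemma~\ref{lem:slots} define $\lo_J(w)$ and $\hi_J(w)$, and these are non-negative by continuity. For $d\in\{\lo_J(w),\hi_J(w)\}$, define $w[d,C]$ on the live clocks of $(\zeta^J)_C$ to be $0$ on $C$ and $w(x)+d$ elsewhere.

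The map $w[d,C]$ is a corner of $(\zeta^J)_C$. Indeed, if $d=\infty$ then no clock is live in $\zeta^J$, and the claim is immediate. Otherwise, approximate $w$ by valuations in $\zeta$ and $d$ by delays in their slot $J$. The values of $w[d,C]$ lie in $\K$ because they are integers in $[0,K]$, or, with one clock, because $w(x)+d$ equals $w(x)$ or some $i\in\K$.

\subsection{The Finite Arena}

Fix a player $P$, called the \emph{leader}, and call the other player the \emph{follower}. We shall let the follower see the leader's proposal before making its own.

Suppose the leader announces an available pair $(J,a)$ of its own, or $\bot$ if it has none. The \emph{outcomes} of the announcement are the following pairs.
\begin{itemize}
\item The pair $(J,a)$ itself is an outcome if the follower has no available pair, or has one in a later slot. It is also an outcome if the follower has an available pair in $J$, and $J$ is open or the follower is $\Min$.
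\item An available pair $(J',b)$ of the follower is an outcome if the announcement is $\bot$ or $J'$ precedes $J$. It is also an outcome if $J'=J$, and $J$ is open or the follower is $\Max$.
\end{itemize}

\begin{lemma}\label{lem:outcomes}
Whichever delay in $J$ the leader proposes, the outcomes are exactly the slots and actions of the timed actions that the follower can cause to be performed.
\end{lemma}

\begin{proof}
Of two proposals in different slots, the earlier is performed. Within an open slot, the follower can choose either a smaller or a larger delay than the leader. Within a point slot, $\Max$ wins the tie.
\end{proof}

\begin{definition}[Corner abstraction]
The finite arena $G^P$ has a vertex $(\ell,\zeta,w)$, owned by the leader, for each location $\ell$, region $\zeta$ and corner $w$ of $\zeta$. If $\ell\in L_F$, its only move is a loop of price and priority $0$. Otherwise the leader makes an announcement, with price and priority $0$. This leads to an intermediate vertex, where the follower selects an outcome $(J,b)$. The \emph{delay} of the outcome is
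\[
d=\begin{cases}
\lo_J(w)&\text{if $b$ is an action of $\Min$, or $P=\Min$ announced slot $J$,}\\
\hi_J(w)&\text{otherwise.}
\end{cases}
\]
The move has price $\rho(\ell)d+\kappa(\ell,b)$, where $0\cdot\infty=0$, and priority $\Omega(\ell,b)$. With probability $\delta(\ell,b)(C,\ell')$ it leads to $(\ell',(\zeta^J)_C,w[d,C])$. The initial vertex $q_0$ consists of $\ell_0$, the region of $\nu_0$, and $\nu_0$. We keep only the vertices reachable from $q_0$.
\end{definition}

By Lemmas~\ref{lem:slots} and~\ref{lem:outcomes}, the location and region of a reachable non-target vertex also occur in a reachable state of $\T$, so every vertex has a move. We need two arenas because a race inside an open slot can always be won by the follower. The abstraction of~\cite{FKNT16} awards a race for the left end of a region to $\Max$, which corresponds to $G^{\Min}$.

\begin{proposition}\label{prop:size}
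The arena $G^P$ can be built in exponential time, and in polynomial time if there is one clock.
\end{proposition}

\begin{proof}
With $k$ clocks there are at most $(4K+3)^{k^2}$ regions, each with at most $(K+1)^k$ corners and $2k(K+1)+2$ slots. With one clock, all three numbers are $O(|\K|)$. The slots and successors of a region can be read off from the conditions that hold in it, as in Lemma~\ref{lem:slots}.
\end{proof}

\section{Complexity of the Reachability-Time Problem}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Consider PTGAs with non-increasing rates, and in particular PTGAs with the reachability-time objective.
\begin{enumerate}
\item[(a)] The values $\UV$ and $\LV$ lie in $\Qp\cup\{\infty\}$ and can be computed in deterministic exponential time.
\item[(b)] Both threshold problems are EXPTIME-complete. Hardness holds already for reachability time with two clocks.
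\item[(c)] With one clock, computing either value is polynomial-time Turing equivalent to solving SSGs, and so takes quasi-polynomial time.
\end{enumerate}
\end{theorem}

It rests on the following reduction.

\begin{theorem}\label{thm:red}
If the rates are non-increasing, then $\UV$ is the value of $G^{\Min}$ at $q_0$, and $\LV$ is the value of $G^{\Max}$ at $q_0$.
\end{theorem}

\subsection{Transferring Strategies from the Abstraction}

Fix the leader $P$. In this subsection, a strategy of the follower in $\T$ may also depend on the leader's current proposal. Against a fixed strategy of the leader, that proposal is a function of the history, so the follower gains nothing. Therefore the change does not affect $\UV$ when $P=\Min$, nor $\LV$ when $P=\Max$.

\begin{lemma}\label{lem:sim}
Suppose the rates are non-increasing. Let $\sigma$ be a strategy of a player $Z$ in $G^P$, and let $\eps>0$. Then $Z$ has a strategy in $\T$ with the following property. For every opposing strategy in $\T$, there is an opposing strategy $\tau$ in $G^P$ such that the expected costs $e$ in $\T$ and $\hat e$ under $\sigma$ and $\tau$ satisfy
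\[
e\le\hat e+\eps\quad\text{if }Z=\Min,
\qquad
e\ge\min\{\hat e-\eps,\,1/\eps\}\quad\text{if }Z=\Max .
\]
\end{lemma}

\begin{proof}
\emph{The strategy.} Until the target is reached, $Z$ maintains a \emph{shadow} play of $G^P$. At the start of round $n=0,1,\dots$, the state is $(\ell_n,\nu_n)$ and the shadow vertex is $(\ell_n,\zeta_n,w_n)$, with $\nu_n\in\zeta_n$.

If $Z$ leads, it proposes a timed action in the pair announced by $\sigma$. It then records the slot and action actually performed as the follower's outcome. If $Z$ follows, it records the slot and action of the leader's proposal as the announcement. It then makes a proposal that causes the outcome selected by $\sigma$. Lemma~\ref{lem:outcomes} justifies both steps.

It remains to fix the delays. Put $\rho_n=\rho(\ell_n)$, $\eta=\eps/(1+\rho_0)$ and $\eta_n=\eta2^{-n-1}$. Let $p$ be the least positive probability in $\delta$. When $Z$ leads, or follows and wants its own action performed, it chooses a delay $t$ in the required slot $J$ as follows.
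\begin{itemize}
\item $\Min$ takes $t\le\lo_J(\nu_n)+\eta_n$. If $\Max$ has led in the same slot, which is then open, $\Min$ also takes $t$ below the delay of $\Max$.
\item If $\Min$ has led in $J$, then $\Max$ copies its delay. Otherwise $\Max$ takes $t\ge\hi_J(\nu_n)-\eta_n$ when $\hi_J$ is finite. When $\hi_J=\infty$ and $\rho_n>0$, it takes $t\ge1/(\eps\rho_np^n)$. When $\hi_J=\infty$ and $\rho_n=0$, it takes any delay in $J$.
\end{itemize}

\emph{The coupling.} Suppose $(\zeta^J)_C=(\zeta^J)_{C'}$. Then every clock in the symmetric difference of $C$ and $C'$ is zero in $\zeta^J$, so the two resets give the same valuation and the same corner. Thus the successor state and the successor vertex are each determined by their location and region, and corresponding successors have equal probabilities.

Now fix an opposing strategy. Distinct histories consistent with the two strategies have distinct shadows. Hence the opponent's shadow moves define a strategy $\tau$ in $G^P$, and the shadow is distributed as a play of $\sigma$ and $\tau$. A play and its shadow have the same locations and actions up to the target. So they collect the same action prices, and the parity condition affects them alike.

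\emph{Comparing times.} Let $t_n$ be the delay performed in round $n$. Let $f_n\in\{\lo_J,\hi_J\}$ be the endpoint used by the shadow, whose delay is therefore $d_n=f_n(w_n)$. Put $s=1$ if $Z=\Min$ and $s=-1$ if $Z=\Max$. Whenever $f_n$ is finite,
\begin{equation}\label{eq:local}
s\,\big(t_n-f_n(\nu_n)\big)\le\eta_n .
\end{equation}
For $Z=\Min$ this is trivial if $f_n=\hi_J$. In the other case, $\Min$ has proposed a delay of at most $\lo_J(\nu_n)+\eta_n$, and $t_n$ is no larger. For $Z=\Max$ it is trivial if $f_n=\lo_J$. In the other case, the action of $\Max$ is performed and $\Min$ did not lead in $J$, so $t_n\ge\hi_J(\nu_n)-\eta_n$.

Let $T_n=\sum_{i<n}t_i$ and $\hat T_n=\sum_{i<n}d_i$. For a clock $x$ that is live in $\zeta_n$, let
\[
R_n(x)=T_n-\nu_n(x),\qquad \hat R_n(x)=\hat T_n-w_n(x).
\]
These are the times at which $x$ was last reset. We claim that, if $d_0,\dots,d_{n-1}$ are finite, then
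\begin{equation}\label{eq:global}
s\,(T_n-\hat T_n)\le\sum_{i<n}\eta_i
\quad\text{and}\quad
s\,\big(R_n(x)-\hat R_n(x)\big)\le\sum_{i<n}\eta_i
\end{equation}
for all live $x$. For $n=0$ the differences vanish. By Lemma~\ref{lem:slots}, if $f_n$ is finite then the pair $\big(T_n+f_n(\nu_n),\,\hat T_{n+1}\big)$ equals either $(T_n,\hat T_n)$, or $\big(i+R_n(x),\,i+\hat R_n(x)\big)$ for some $i\in\K$ and live $x$. With~\eqref{eq:local}, this gives the first inequality for $n+1$. For a clock that is reset in round $n$, the second inequality is the same as the first. Any other clock that is live in $\zeta_{n+1}$ was live in $\zeta_n$, and its reset times have not changed. This proves~\eqref{eq:global}.

\emph{Comparing prices.} Call a play \emph{exceptional} if $d_n=\infty$ and $\rho_n>0$ in some round before the target. The rounds of positive rate form an initial segment of the play. If the play is not exceptional, then~\eqref{eq:global} applies throughout that segment. For its first $n\ge1$ rounds, summation by parts gives
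\[
\sum_{i<n}\rho_i(t_i-d_i)=\sum_{i=1}^{n-1}(\rho_{i-1}-\rho_i)(T_i-\hat T_i)+\rho_{n-1}(T_n-\hat T_n).
\]
The coefficients on the right are non-negative and sum to $\rho_0$. Hence $s\sum_{i<n}\rho_i(t_i-d_i)\le\rho_0\eta\le\eps$. So for a non-exceptional play, the real cost is at most the shadow cost plus $\eps$ if $Z=\Min$, and at least the shadow cost minus $\eps$ if $Z=\Max$.

An exceptional play has shadow cost $\infty$, which settles the case $Z=\Min$. Let $Z=\Max$, and suppose that some play consistent with the strategies is exceptional in round $n$. Its history up to that round has probability at least $p^n$, and every continuation pays at least $1/(\eps p^n)$ in that round. Then $e\ge1/\eps$. If there is no such play, then $e\ge\hat e-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $v$ be the value of $G^P$ at $q_0$. Apply Lemma~\ref{lem:sim} to the optimal strategies of Proposition~\ref{prop:finite}. In $\T$ with leader $P$, player $\Min$ can guarantee at most $v+\eps$, and player $\Max$ can guarantee at least $\min\{v-\eps,1/\eps\}$. As $\eps$ is arbitrary, $\UV=v$ if $P=\Min$, and $\LV=v$ if $P=\Max$.
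\end{proof}

\subsection{Establishing the Complexity Bounds}

In the arenas constructed from now on, the target location carries a loop that takes exactly one time unit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:red} and Propositions~\ref{prop:finite} and~\ref{prop:size}, the values of an instance of size $n$ can be computed in time $2^{n^{O(1)}}$ with an oracle for SSGs. Each query has size $2^{n^{O(1)}}$, so Theorem~\ref{thm:known}(c) answers it in time $2^{n^{O(1)}}$. This proves (a) and membership in (b). With one clock the reduction takes polynomial time, which is one direction of (c).

For the other direction, turn each vertex of an SSG into a location with invariant $x\le0$. Let exactly one time unit pass at the designated sink before the target is entered. The expected reachability time is then the probability of reaching that sink.

Hardness in (b) is known~\cite{JT07,KNT10}; we recall a reduction that is insensitive to the treatment of Zeno plays. A \emph{countdown game} is given by a finite graph with positive integer durations on its edges, an initial vertex, and a budget $c$. Repeatedly, the first player picks the duration $d$ of some outgoing edge, not exceeding the remaining budget. The second player picks an outgoing edge of that duration, and $d$ is deducted. The first player wins if the budget reaches $0$. Deciding the winner is EXPTIME-complete~\cite{JLS08}.

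Make each vertex a location of $\Min$ with invariant $x\le c+1$, and start with $x=y=0$. For each duration $d$, $\Min$ has an action with guard $y=d\wedge x\le c$. It resets $y$ and leads to a location with invariant $y\le0$, where $\Max$ picks the edge. Also, $\Min$ may move to the target when $x=c\wedge y=0$, or when $x=c+1$. Every play reaches the target. Both values equal $c$ if the first player wins, and $c+1$ otherwise.
\end{proof}

In particular, one can decide in exponential time whether a game is determined at a given state.

\subsection{Receptive Strategies}

Let $\Omega^{\rm up}$ give priority $1$ to the actions of $\Min$ and $0$ to those of $\Max$. Let $\Omega^{\rm low}$ give priority $1$ to the actions of $\Min$ and $2$ to those of $\Max$. Write $\Cost^{\rm up}$ and $\Cost^{\rm low}$ for the resulting payoffs. On a play that misses the target, the first charges $\infty$ if actions of $\Min$ are performed infinitely often. The second charges $\infty$ if actions of $\Max$ are performed only finitely often.

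\begin{theorem}\label{thm:rec}
Let $\T$ be well-formed, with positive non-increasing rates. Then $\UV_{\rm rec}$ is the upper value for $\Cost^{\rm up}$, and $\LV_{\rm rec}$ is the lower value for $\Cost^{\rm low}$. Hence parts (a) and (b) of Theorem~\ref{thm:main} hold for the receptive values.
\end{theorem}

\begin{proof}
Since the rates are positive,
\begin{equation}\label{eq:div}
\text{a time-divergent play that misses the target has }\Price=\infty .
\end{equation}

\emph{The upper value.} Let $\mu$ be receptive and $\chi$ arbitrary. By~\eqref{eq:div}, $\Cost^{\rm up}=\Price$ almost surely. Let $\chi_n$ follow $\chi$ for $n$ rounds and then switch to a receptive strategy. Then $\chi_n$ is receptive, and $\sup_n\E^{\mu,\chi_n}[\Price]\ge\E^{\mu,\chi}[\Price]$ by monotone convergence. So $\UV_{\rm rec}$ is at least the upper value for $\Cost^{\rm up}$.

Conversely, let $\sup_\chi\E^{\mu,\chi}[\Cost^{\rm up}]$ be finite. Against every $\chi$, almost surely the target is reached or actions of $\Min$ are performed only finitely often. So $\mu$ becomes receptive if we let it switch to a receptive strategy at the target. Since $\Price\le\Cost^{\rm up}$, the reverse inequality follows.

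\emph{The lower value, from above.} Let $\chi$ be receptive, and let $\E^{\mu,\chi}[\Cost^{\rm low}]$ be finite. By~\eqref{eq:div}, the target is reached almost surely. Let $\mu'$ follow $\mu$, but switch to a receptive strategy as soon as the target is reached or $\Max$ has deviated from $\chi$. Against any strategy of $\Max$ the switch happens almost surely, so $\mu'$ is receptive. Also $\E^{\mu',\chi}[\Price]=\E^{\mu,\chi}[\Cost^{\rm low}]$. So $\LV_{\rm rec}$ is at most the lower value for $\Cost^{\rm low}$.

\emph{The lower value, from below.} Divide the plays of $G^{\Max}$ into \emph{phases}. A phase ends when an action of $\Max$ has been performed or a target vertex is reached. Let $u$ assign an element of $\Qp\cup\{\infty\}$ to each vertex $(\ell,\zeta,w)$. Consider the one-phase game $G[u]$, in which a phase ending at $q'$ costs its price plus $u(q')$, and a phase that never ends costs $\infty$. Proposition~\ref{prop:finite} applies to it, with all priorities odd except at a final sink. Put $u_0=0$, and let $u_{n+1}$ be the vector of values of $G[u_n]$. This sequence is non-decreasing and vanishes on targets. Let $u_\infty$ be its limit.

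Some positional strategy $\sigma$ of $\Min$ is optimal in $G[u_n]$ for infinitely many $n$. By monotone convergence, against every strategy of $\Max$, a phase played with $\sigma$ from $q$ has expected cost at most $u_\infty(q)$ when $u_\infty(q')$ is charged at its end. Suppose $u_\infty(q_0)<\infty$, and let $\Min$ use $\sigma$ throughout. Then almost surely every phase ends, so the play is good for $\Omega^{\rm low}$. Summing over the phases bounds the expected price by $u_\infty(q_0)$. By Theorem~\ref{thm:red}, the lower value for $\Cost^{\rm low}$ is at most $u_\infty(q_0)$.

It remains to show that $\LV_{\rm rec}\ge u_n(q_0)$ for each $n\ge1$. Obtain $\T_n$ from $\T$ by counting the performed actions of $\Max$, adding the locations with count $n$ to the target, and setting $\Omega\equiv1$. Its abstraction is $G^{\Max}$ with the same counter. There $\Max$ guarantees $u_n(q_0)$ by playing optimally for $G[u_{n-j}]$ in the $j$th phase. By Theorem~\ref{thm:red}, the lower value of $\T_n$ is at least $u_n(q_0)$.

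Take any strategy of $\Max$ in $\T_n$, and continue it with a receptive strategy once the target of $\T_n$ is reached. The result is receptive in $\T$, since at most $n$ actions of $\Max$ are performed before the switch. Against a receptive $\mu$, time diverges almost surely. So by~\eqref{eq:div}, $\Price$ in $\T$ is almost surely at least $\Cost$ in $\T_n$. Hence $\LV_{\rm rec}\ge u_n(q_0)$.

Finally, hardness carries over because every strategy is receptive in the arenas built from countdown games.
\end{proof}

\section{Undecidability with One Increase of the Rate}\label{sec:undec}

\begin{theorem}\label{thm:undec}
Fix any rationals $0\le r<r'$. Both threshold problems are undecidable for two-clock PTGAs in which the rate starts at $r$ and, before the target is reached, changes at most once, to $r'$. This remains true if, in addition:
\begin{itemize}
\item only one player has actions in each location, and $\kappa\equiv0$;
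\item there are no strict or diagonal constraints;
\item every cycle takes at least one time unit, and the target is reached almost surely under all strategies.
\end{itemize}
\end{theorem}

Thus, if a class of PTGAs is specified by the changes of rate that it permits, its threshold problems are in EXPTIME when all those changes are decreases, and undecidable otherwise.

\subsection{Affine Prices}

Put $\varphi(a)=a/(r'-r)$ for $a\ge0$, and $\varphi(a)=-a/r'$ for $a<0$.

\begin{lemma}\label{lem:affine}
Let $a,b,c$ be rationals with $\varphi(a)+\varphi(b)\le1$ and $c\ge2r'$. There is an acyclic gadget without choices, entered by a probabilistic transition, that leads from clock values $x,y\in[0,2]$ to the target at expected price $ax+by+c$. Its rates lie in $\{r,r'\}$ and never decrease.
\end{lemma}

\begin{proof}
With probability $\varphi(a)$, take the following branch. If $a\ge0$, reset $y$, wait at rate $r$ until $x=2$, and then wait at rate $r'$ until $y=2$. In terms of the initial value of $x$, this costs $2r+(r'-r)x$. If $a<0$, wait at rate $r'$ until $x=2$, which costs $2r'-r'x$. With probability $\varphi(b)$, take the symmetric branch for $y$. With the remaining probability, do nothing.

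The expected price so far is $ax+by+c'$ for a constant $c'\le2r'$. At the end of every branch, reset the clocks and, with probability $\theta$, wait exactly $M$ time units at rate $r'$. Here $M\in\N$ and $\theta\in[0,1]$ are chosen so that $\theta Mr'=c-c'$.
\end{proof}

\subsection{Programs with Penalties}

A \emph{program} has finitely many control states, each with a finite non-empty set of \emph{instructions} $(h,D)$. Here $D$ is a non-empty set of control states, and $h(z,t)$ is one of the functions
\[
0,\qquad 1,\qquad 1-z,\qquad |t-\alpha z|\quad\text{with }\alpha\in\{\tfrac13,\tfrac12,1,2,3\}.
\]
A run starts in a given control state with $z_0=1$. In step $n$, $\Min$ chooses an instruction $(h_n,D_n)$ of the current control state and a number $t_n\in[0,1]$. It incurs the penalty $h_n(z_n,t_n)\ge0$. The next control state is drawn uniformly from $D_n$, and $z_{n+1}=t_n$. For $p\in(0,1)$, put
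\[
\mathrm{Pen}=\inf\ \sum_{n\ge0}p(1-p)^n\,\E[h_n(z_n,t_n)],
\]
where the infimum is over the strategies of $\Min$.

\begin{lemma}\label{lem:pen}
For every fixed $p$, it is undecidable whether $\mathrm{Pen}=0$.
\end{lemma}

\begin{proof}
A strategy assigns an instruction and a number in $[0,1]$ to each finite sequence of control states. The strategies therefore form a compact product space, on which the series is a uniformly convergent sum of continuous functions. So the infimum is attained, and $\mathrm{Pen}=0$ exactly when $\Min$ can avoid every penalty on every run.

We simulate a deterministic two-counter machine~\cite{Min67} started with zero counters. We use the standard encoding $z=2^{-c_1}3^{-c_2}$, and put $\pi_1=2$, $\pi_2=3$. There are four auxiliary control states.
\begin{itemize}
\item The state $\mathsf{ok}$ has the single instruction $(0,\{\mathsf{ok}\})$.
\item For $i=1,2$, the state $\mathsf{zero}_i$ has the instructions $(|t-\pi_{3-i}z|,\{\mathsf{zero}_i\})$ and $(1-z,\{\mathsf{ok}\})$.
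\item The state $\mathsf{code}$ has the instructions $(|t-2z|,\{\mathsf{code}\})$, $(|t-3z|,\{\mathsf{code}\})$ and $(1-z,\{\mathsf{ok}\})$.
\end{itemize}
A positive $z$ can be multiplied by $2$ or $3$ only finitely often within $[0,1]$. So for $z>0$, penalties can be avoided from $\mathsf{zero}_i$ exactly when $z=\pi_{3-i}^{-j}$ for some $j\in\N$. They can be avoided from $\mathsf{code}$ exactly when $z=2^{-j}3^{-k}$ for some $j,k\in\N$.

Each state of the machine becomes a control state.
\begin{itemize}
\item ``Increment $c_i$ and go to $q'$'' has the instruction $(|t-z/\pi_i|,\{q'\})$.
\item ``If $c_i=0$ go to $q'$, else decrement $c_i$ and go to $q''$'' has the instructions $(|t-z|,\{q',\mathsf{zero}_i\})$ and $(|t-\pi_iz|,\{q'',\mathsf{code}\})$.
\item The halting state has the instruction $(1,\{\mathsf{ok}\})$.
\end{itemize}
At a test, by unique factorisation, the auxiliary branch can be kept free of penalties with the first instruction exactly when $c_i=0$, and with the second exactly when $c_i>0$. Hence $\Min$ must simulate the machine faithfully, and $\mathrm{Pen}=0$ if and only if the machine does not halt.
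\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Fix a rational $p$ with $r/r'<p<1$. For a rational $\gamma>0$, put $\lambda=(1-p)\gamma$. For each penalty function $h$, put
\[
g_h(z,t)=2r'+\gamma z-(r/p+\lambda)\,t+\lambda\,h(z,t).
\]
This is the maximum of at most two affine functions, which we call its pieces. Substitute $z=x-y$ and $t=y$. Every piece then has constant term at least $2r'$, and its coefficients of $(x,y)$ tend to $(0,-r/p)$ as $\gamma\to0$. Since $\varphi(-r/p)=r/(pr')<1$, we can fix $\gamma$ so small that Lemma~\ref{lem:affine} applies to all the pieces.

Given a program, we build an arena in two copies, with the roles of $x$ and $y$ exchanged in the second. Each control state is a location of $\Min$ with rate $r$ and invariant $x\le2\wedge y\le1$. It is entered with $(x,y)=(z,0)$, initially $(1,0)$. There $\Min$ waits for a time $t\in[0,1]$ and performs an instruction $(h,D)$, with the following effect.
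\begin{itemize}
\item With probability $1-p$, the clock $x$ is reset and the play moves to a uniformly chosen element of $D$ in the other copy. The clock values $(0,t)$ represent the new value $z=t$ there.
\item With probability $p$, nothing is reset and the play moves to a location of $\Max$ with the same rate and invariant. There $\Max$ chooses a piece of $g_h$ and enters its gadget.
\end{itemize}

In the second case the clock values are $(z+t,t)$. By waiting for a time $t'$ and then choosing the best piece, $\Max$ obtains $rt'+g_h(z,t+t')$. This is non-increasing in $t'$, because $r\le r/p$ and $h$ is $1$-Lipschitz in its second argument. So it is optimal for $\Max$, whatever $\Min$ does, to move at once and obtain $g_h(z,t)$.

Against this strategy of $\Max$, a strategy of $\Min$ has expected price
\begin{align*}
&\sum_{n\ge0}(1-p)^n\,\E\big[rt_n+p\,g_{h_n}(z_n,t_n)\big]\\
&\qquad=2r'+p\sum_{n\ge0}(1-p)^n\,\E[\gamma z_n-\lambda t_n]
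+\lambda\sum_{n\ge0}p(1-p)^n\,\E[h_n(z_n,t_n)],
\end{align*}
where the expectations refer to the run of the program. Since $\lambda t_n=(1-p)\gamma z_{n+1}$, the first sum on the right telescopes to $\gamma z_0=\gamma$. Therefore
\[
\UV=\LV=2r'+p\gamma+\lambda\,\mathrm{Pen}.
\]
By Lemma~\ref{lem:pen}, comparing this with $B=2r'+p\gamma$ is undecidable.

The target is reached almost surely, since each step enters the location of $\Max$ with probability $p$. To make every cycle take at least one time unit, precede each step by two forced moves at rate $r$: wait until $x=1$ and reset $x$, then wait until $y=1$ and reset $y$. These moves take one time unit in total and restore the values $(z,0)$. They add $r/p$ to both values, and we add it to $B$.
\end{proof}

\section{Conclusions}

Expected reachability-time games are EXPTIME-complete, for both values and without bounds on clocks or a structural non-Zeno assumption. The upper bound comes from a play-by-play comparison with a finite arena, followed by the quasi-polynomial algorithms of~\cite{OAI26,SF26}. The same comparison handles all non-increasing rates, and with two or more clocks no increase of the rate can be allowed.

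One case of the priced problem is not settled here: a single clock with rates that may increase. Our abstraction does not apply to it, and our undecidability proof needs a second clock.

\begin{thebibliography}{99}
\bibitem{dA03} L.~de Alfaro, M.~Faella, T.~A. Henzinger, R.~Majumdar, M.~Stoelinga, The element of surprise in timed games, CONCUR 2003.
\bibitem{AD94} R.~Alur, D.~L. Dill, A theory of timed automata, Theoretical Computer Science 126 (1994).
\bibitem{AM09} D.~Andersson, P.~B. Miltersen, The complexity of solving stochastic games on graphs, ISAAC 2009.
\bibitem{AM99} E.~Asarin, O.~Maler, As soon as possible: time optimal control for timed automata, HSCC 1999.
\bibitem{BBM06} P.~Bouyer, T.~Brihaye, N.~Markey, Improved undecidability results on weighted timed automata, Information Processing Letters 98 (2006).
\bibitem{BBL04} P.~Bouyer, E.~Brinksma, K.~G. Larsen, Staying alive as cheaply as possible, HSCC 2004.
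\bibitem{BCFL04} P.~Bouyer, F.~Cassez, E.~Fleury, K.~G. Larsen, Optimal strategies in priced timed game automata, FSTTCS 2004.
\bibitem{BBR05} T.~Brihaye, V.~Bruy\`ere, J.-F. Raskin, On optimal timed strategies, FORMATS 2005.
\bibitem{BHPR07} T.~Brihaye, T.~A. Henzinger, V.~S. Prabhu, J.-F. Raskin, Minimum-time reachability in timed games, ICALP 2007.
\bibitem{CJH04} K.~Chatterjee, M.~Jurdzi\'nski, T.~A. Henzinger, Quantitative stochastic parity games, SODA 2004.
\bibitem{Con92} A.~Condon, The complexity of stochastic games, Information and Computation 96 (1992).
\bibitem{FKNT16} V.~Forejt, M.~Kwiatkowska, G.~Norman, A.~Trivedi, Expected reachability-time games, Theoretical Computer Science 631 (2016); arXiv:1604.04435.
\bibitem{GOVW25} Q.~Guilmant, J.~Ouaknine, I.~Vialard, A.~Wuttke, (Un)decidability of two-clock weighted timed games, arXiv:2507.10550.
\bibitem{HMP92} T.~A. Henzinger, Z.~Manna, A.~Pnueli, What good are digital clocks?, ICALP 1992.
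\bibitem{JLS08} M.~Jurdzi\'nski, F.~Laroussinie, J.~Sproston, Model checking probabilistic timed automata with one or two clocks, Logical Methods in Computer Science 4(3) (2008).
\bibitem{JT07} M.~Jurdzi\'nski, A.~Trivedi, Reachability-time games on timed automata, ICALP 2007; arXiv:0907.3414.
\bibitem{JT08} M.~Jurdzi\'nski, A.~Trivedi, Average-time games, FSTTCS 2008; arXiv:0910.2891.
\bibitem{KNP19} M.~Kwiatkowska, G.~Norman, D.~Parker, Verification and control of turn-based probabilistic real-time games, arXiv:1906.09142.
\bibitem{KNT10} M.~Kwiatkowska, G.~Norman, A.~Trivedi, Quantitative games on probabilistic timed automata, arXiv:1001.1933.
\bibitem{Min67} M.~L. Minsky, Computation: Finite and Infinite Machines, Prentice-Hall, 1967.
\bibitem{OAI26} OpenAI, Turn-based stochastic mean-payoff games in deterministic quasipolynomial time, preprint, 5 October 2026, github.com/openai/math.
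\bibitem{SF26} A.~Soleymani, G.~Farina, A quasipolynomial algorithm for $\ell_\infty$ contractions, arXiv:2610.30122.
\bibitem{Zie04} W.~Zielonka, Perfect-information stochastic parity games, FoSSaCS 2004.
\bibitem{ZP96} U.~Zwick, M.~Paterson, The complexity of mean payoff games on graphs, Theoretical Computer Science 158 (1996).
\end{thebibliography}

\end{document}
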